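\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{explanation}[equation]{Explanation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\DCat}{\cD\Cat}
\newcommand{\ACat}{\cA\Cat}
\newcommand{\GCat}{\Gamma\text{-}\Cat}
\newcommand{\Perm}{\mathsf{PermCat}}
\newcommand{\Permsg}{\mathsf{PermCat}^{\mathsf{sg}}}
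\newcommand{\PFib}{\mathsf{PFib}}
\newcommand{\gro}{{\textstyle\int}}
\newcommand{\tprod}{{\textstyle\prod}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tu}{\mathbf{1}}

\title[Grothendieck Multiequivalence and Inverse $K$-Theory]{A Short Proof of the Grothendieck Multiequivalence and the Pseudo Symmetry of Inverse $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau proved that the Grothendieck construction over a small tight bipermutative category is a pseudo symmetric $\Cat$-multifunctor, and that it lifts to a non-symmetric $\Cat$-multiequivalence with permutative opfibrations. He deduced that inverse $K$-theory is pseudo symmetric but not symmetric.

We give a short proof of all three theorems. Every structure morphism that they call for is a chosen lift in a split opfibration. It therefore exists exactly when one equation holds in the fibers, and it satisfies the coherence axioms that hold in the base. Laplaza's coherence theorem is not needed.
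\end{abstract}

\maketitle

\section*{Introduction}

A functor $X\colon\B\to\Cat$ determines a split opfibration $\gro X\to\B$, and up to isomorphism every small split opfibration over $\B$ has this form \cite{sga1,gray}. The correspondence respects a monoidal structure on the base \cite{mv}. Yau \cite{yau} worked out what happens when the base has two monoidal structures, one distributing over the other. This is the situation of Mandell's inverse $K$-theory functor \cite{mandell}.

\subsection*{Purpose and Main Results}

We reprove the main theorems of \cite{yau} in their full generality. Fix a small tight bipermutative category $(\cD,\oplus,\otimes)$. The theorems concern
\[
\DCat\xrightarrow{\ \gro\ }\PFib(\cD)\xrightarrow{\ \U\ }\Permsg .
\]
From left to right, the objects are symmetric monoidal functors $(\cD,\oplus)\to\Cat$, permutative opfibrations over $\cD$, and permutative categories.
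\begin{description}
\item[Multiequivalence] The construction $\gro$ is a non-symmetric $\Cat$-multiequivalence (Theorem~\ref{thm:equiv}).
\item[Pseudo Symmetry] The composite $\U\gro$ is a pseudo symmetric $\Cat$-multifunctor. It is symmetric if the braiding of $\otimes$ is the identity, and only if $\otimes$ is commutative on objects (Theorem~\ref{thm:pseudo}).
\item[Inverse $K$-Theory] Mandell's functor $\cP$ extends to a pseudo symmetric $\Cat$-multifunctor. The extension factors through $\gro$ and is not symmetric (Theorem~\ref{thm:invK}).
\end{description}

\subsection*{Method}

Call the chosen lifts in a split opfibration \emph{horizontal}. Two elementary facts drive the proof. First, a diagram of horizontal morphisms commutes as soon as its projection does (Lemma~\ref{lem:rigid}). Second, a natural transformation $\alpha$ in the base has a horizontal lift $\gro\phi\to\gro\psi$ if and only if $\psi=\alpha_*\phi$ (Lemma~\ref{lem:transport}). Each row of the following table applies both facts.

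\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|}\hline
horizontal structure & lies over & exists because of & see\\ \hline
braiding & braiding of $\oplus$ & symmetry of $X$ & \ref{lem:objects}\\ \hline
linearity constraint & factorization morphism & additivity of $\phi$ & \ref{prop:cells}\\ \hline
pseudo symmetry isomorphism & braiding of $\otimes$ & definition of $\phi^\sigma$ & \ref{lem:sigma}\\ \hline
\end{tabular}
\end{center}

This shortens the argument of \cite{yau} in two ways. Since the second fact is an equivalence, a single proposition constructs $\gro$ on multimorphisms, proves it bijective, and shows that the multimorphisms of $\DCat$ compose. These are separate verifications in \cite[Chapters 5--8]{yau}. Also, the coherence required in the base says only that $\cD$ is a monoid in $\Permsg$ with a bilinear braiding, and this is the definition of $\cD$. That observation replaces the repeated appeals to Laplaza's theorem \cite{laplaza}.

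We quote Mac Lane's coherence theorem and the existence of the multicategories of permutative categories and of diagrams under Day convolution. No result of \cite{yau} is assumed.

\subsection*{Related Literature}

The theorems, the notion of pseudo symmetry, and the formulas for all the functors below come from \cite{yau}. Its check of the constraint axioms already uses that certain fiber components are identities. Johnson and Yau \cite{jy-inverse} had earlier shown that $\cP$ is a non-symmetric $\Cat$-multifunctor. Elmendorf \cite{elmendorf} proposed a different factorization of $\cP$, which is discussed in \cite[Section 10.3]{yau} and is not used here.

The strategy of moving structure across the Grothendieck correspondence with a \emph{varying} base is that of Moeller and Vasilakopoulou \cite{mv}, and Lemma~\ref{lem:objects} is a strict case of their theorem. See \cite{hs} for an operadic version and \cite{cfmm} for an application to semirings. Lifting natural transformations along a fibration is classical \cite{gray}. Lemma~\ref{lem:base} is a form of \cite[Theorem 3.8]{em}, and its pseudo symmetric phrasing follows Manco \cite{manco}. Our contribution is to apply these ideas to linearity constraints and pseudo symmetry isomorphisms.

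\subsection*{Organization}

Section~\ref{sec:prelim} fixes definitions and treats the base. Section~\ref{sec:lifting} proves the two facts. Sections~\ref{sec:equiv}, \ref{sec:pseudo}, and \ref{sec:invK} each end with one of the main theorems.

\section{Multicategories and Bipermutative Categories}\label{sec:prelim}

The definitions in this section are standard. Its one result, Lemma~\ref{lem:base}, supplies all the multiplicative coherence that we need.

\subsection*{Conventions}

A $\Cat$-multicategory has multimorphism categories $\mathsf{M}(\ang{x};y)$, units, a composition $\gamma$, and symmetric group actions $p\mapsto p^\sigma$. Objects and morphisms of $\mathsf{M}(\ang{x};y)$ are called 1-cells and 2-cells, and a \emph{cell} is either one. A $\Cat$-multifunctor preserves this structure strictly. It is a \emph{$\Cat$-multiequivalence} if it has an inverse up to $\Cat$-multinatural isomorphisms, that is, up to families of invertible 1-ary 1-cells that commute with all cells. The adjective \emph{non-symmetric} means that the actions are omitted.

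For a tuple $x$, put $\sigma x=\ang{x_{\sigma^{-1}(j)}}_j$. For a functor $X$ to $\Cat$, put $u_*=X(u)$. An empty product of categories is terminal and an empty tensor product is the unit, so arity $0$ is included throughout.

We write one formula for both kinds of cells. For a 1-cell, its variables range over objects and morphisms. For a 2-cell, it denotes the corresponding horizontal composite of natural transformations. A constant object also stands for its identity morphism.

\begin{definition}[Pseudo Symmetry]\label{def:pseudo}
A \emph{pseudo symmetric $\Cat$-multifunctor} between $\Cat$-multicategories is a non-symmetric $\Cat$-multifunctor $G$ with invertible 2-cells $G_{\sigma;p}\colon G(p^\sigma)\to(Gp)^\sigma$ that are natural in $p$ and satisfy the following axioms.
\begin{enumerate}[label=(P\arabic*)]
\item $G_{\mathrm{id};p}=1$.
\item $G_{\sigma\tau;p}=(G_{\sigma;p})^\tau\circ G_{\tau;p^\sigma}$.
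\item $G_{\bar\sigma;\gamma(p;\ang{p_j})}=\gamma\big(G_{\sigma;p};\ang{1_{Gp_{\sigma(j)}}}\big)$, where $\bar\sigma$ is the block permutation induced by $\sigma$.
\item $G_{\tau_1\times\dots\times\tau_n;\gamma(p;\ang{p_j})}=\gamma\big(1_{Gp};\ang{G_{\tau_j;p_j}}\big)$.
\end{enumerate}
\end{definition}

\subsection*{Permutative and Bipermutative Categories}

We write $(\oplus,e,\xi)$ for the structure of a permutative category. Given a tuple $x$ and an alternative $i$-th entry $x_i'$, let $x'$ and $x''$ be the tuples obtained by replacing $x_i$ with $x_i'$ and with the sum of $x_i$ and $x_i'$, respectively.

\begin{definition}[Multilinearity]\label{def:linear}
An \emph{$n$-linear functor} is a functor $F\colon\tprod_{j=1}^n\C_j\to\C_0$ between permutative categories, with natural \emph{constraints} $F^2_i\colon Fx\oplus Fx'\to Fx''$ for $1\le i\le n$, such that:
\begin{enumerate}[label=(L\arabic*)]
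\item $Fx=e$ if some $x_i=e$.
\item $F^2_i=1$ if $x_i'$ or some $x_j$ is $e$.
\item $F^2_i\circ(F^2_i\oplus1)=F^2_i\circ(1\oplus F^2_i)$.
\item $F(1,\dots,\xi,\dots,1)\circ F^2_i=F^2_i\circ\xi$.
\item $F^2_k\circ(F^2_i\oplus F^2_i)=F^2_i\circ(F^2_k\oplus F^2_k)\circ(1\oplus\xi\oplus1)$ for $i\ne k$.
\end{enumerate}
It is \emph{strong} if its constraints are invertible. A natural transformation $\theta\colon F\to G$ is \emph{$n$-linear} if:
\begin{enumerate}[label=(T\arabic*)]
\item $\theta_x=1_e$ if some $x_i=e$.
\item $\theta_{x''}\circ F^2_i=G^2_i\circ(\theta_x\oplus\theta_{x'})$.
\end{enumerate}
\end{definition}

These are the cells of a $\Cat$-multicategory $\Perm$ of small permutative categories; see \cite[Section 3]{em} and \cite[Section III.6.6]{jy-book}. Composition is substitution, and $F^\sigma x=F(\sigma x)$. The constraints of $\gamma(F;\ang{G_j})$ and of $F^\sigma$ are, respectively,
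\begin{equation}\label{eq:constraints}
F\big(1,\dots,(G_j)^2_i,\dots,1\big)\circ F^2_j
\qquad\text{and}\qquad
(F^\sigma)^2_i=F^2_{\sigma(i)} .
\end{equation}
Restricting to strong multilinear functors gives $\Permsg$.

\begin{definition}\label{def:biperm}
A \emph{bipermutative category} $\cD$ has two permutative structures $(\oplus,0,\xi)$ and $(\otimes,\tu,\beta)$ and natural \emph{factorization morphisms}
\[
(a\otimes c)\oplus(b\otimes c)\to(a\oplus b)\otimes c,
\qquad
(a\otimes b)\oplus(a\otimes c)\to a\otimes(b\oplus c),
\]
subject to three conditions, in which linearity refers to $\oplus$.
\begin{enumerate}[label=(B\arabic*)]
\item With these constraints, $\otimes$ is bilinear.
\item As multilinear functors, $\gamma(\otimes;\otimes,1)=\gamma(\otimes;1,\otimes)$ and $\gamma(\otimes;\tu,1)=1=\gamma(\otimes;1,\tu)$.
\item The transformation $\beta\colon\otimes\to\otimes^{s}$ is bilinear, where $s\in\Sigma_2$ is the transposition.
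\end{enumerate}
It is \emph{tight} if the factorization morphisms are invertible.
\end{definition}

\begin{explanation}
This regroups the axioms of \cite[Definitions 3.3 and 3.6]{em}, which are listed and named in \cite[Section 2.2]{yau}. Axioms (L1)--(L5) for $\otimes$ are the multiplicative zero axiom and the zero, internal, braiding, and 2-by-2 factorization axioms. By \eqref{eq:constraints}, condition (B2) consists of the external and unit factorization axioms. The last two axioms in that list are (T1) and (T2) for $\beta$ in one variable. They give the other variable because $\beta_{b,a}\beta_{a,b}=1$.
\end{explanation}

From now on $\cD$ is small, tight, and bipermutative. Define strong multilinear functors by $\mu_0=\tu$ and $\mu_{n+1}=\gamma(\otimes;\mu_n,1)$. Let $\beta_\sigma\colon\mu_n\to\mu_n^\sigma$ be the natural isomorphism that permutes the tensor factors.

\begin{lemma}\label{lem:base}
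Each $\beta_\sigma$ is $n$-linear, and
\begin{equation}\label{eq:mu}
\gamma(\mu_n;\mu_{k_1},\dots,\mu_{k_n})=\mu_{k_1+\dots+k_n}
\end{equation}
as multilinear functors. The $\mu_n$ and $\beta_\sigma$ form a pseudo symmetric $\Cat$-multifunctor $\mu$ from the terminal operad to $\Permsg$.
\end{lemma}

\begin{proof}
By (B2), $\cD$ is a monoid in $\Permsg$, and \eqref{eq:mu} is its general associative law. In each of (P1)--(P4), the two sides are composites of braidings that effect the same permutation of tensor factors. They agree by Mac Lane's coherence theorem \cite[XI.1]{maclane}. For an adjacent transposition $\sigma$, the transformation $\beta_\sigma=\gamma(1_{\mu_{n-1}};1,\dots,\beta,\dots,1)$ is $n$-linear by (B3). The general case follows from (P2).
\end{proof}

\subsection*{Diagrams}

For functors $X,Y\colon\B\to\Cat$, let $\Nat(X,Y)$ be the category of natural transformations and modifications. Suppose that $(\B,\otimes)$ is small and permutative, and define the functors $\mu_n$ and isomorphisms $\beta_\sigma$ as above. The functors $\B\to\Cat$ are the objects of the $\Cat$-multicategory $[\B,\Cat]$ that underlies Day convolution; see \cite{day} and \cite[III.6.3.6]{jy-book}. Its multimorphism categories are $\Nat(\tprod_jX_j,Z\mu_n)$, formed from functors on $\B^n$. Composition is substitution, and
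\begin{equation}\label{eq:action}
\phi^\sigma x=(\beta_\sigma^{-1})_*\,\phi(\sigma x).
\end{equation}

\section{Lifting Along Split Opfibrations}\label{sec:lifting}

No monoidal structure appears in this section. We recall the classical correspondence, allowing the base to vary, and prove the two facts from the introduction.

\begin{definition}
A \emph{split opfibration} is a functor $P\colon\E\to\B$ with a chosen opcartesian lift $\bar u\colon x\to u_*x$ of each morphism $u\colon Px\to b$, for each object $x$. The chosen lifts must include the identities and be closed under composition.
\begin{itemize}
\item A morphism is \emph{horizontal} if it is a chosen lift, and \emph{vertical} if it lies over an identity. The same words apply componentwise to natural transformations.
\item A functor between split opfibrations, lying over some functor between their bases, is \emph{split} if it preserves horizontal morphisms.
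\end{itemize}
A product of split opfibrations is given the componentwise choice of lifts.
\end{definition}

\begin{lemma}[Rigidity]\label{lem:rigid}
Two horizontal morphisms with the same domain and the same projection are equal. A horizontal morphism over an identity is an identity, and one over an isomorphism is an isomorphism.
\end{lemma}

\begin{proof}
Only one lift is chosen for each pair $(x,u)$, and identities are chosen. If $u$ is invertible, it follows that the chosen lift of $u^{-1}$ at $u_*x$ is inverse to $\bar u$.
\end{proof}

\begin{definition}
For $X\colon\B\to\Cat$, the \emph{Grothendieck construction} $\gro X$ has objects $(a,x)$ with $x\in Xa$. A morphism $(u,p)\colon(a,x)\to(b,y)$ consists of $u\colon a\to b$ and $p\colon u_*x\to y$, and
\begin{equation}\label{eq:comp}
(v,q)\circ(u,p)=(vu,\;q\circ v_*p).
\end{equation}
The projection $\gro X\to\B$ is a split opfibration whose horizontal morphisms are the $(u,1)$.

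Given $f\colon\B\to\C$ and $Z\colon\C\to\Cat$, a 1-cell $\phi$ and a 2-cell $\Phi$ of $\Nat(X,Zf)$ yield
\begin{equation}\label{eq:gro}
(\gro\phi)(a,x)=(fa,\phi x),\qquad
(\gro\phi)(u,p)=(fu,\phi p),\qquad
(\gro\Phi)_{(a,x)}=(1,\Phi x).
\end{equation}
These formulas commute with composition and, under the identification $\tprod_j\gro X_j=\gro\tprod_jX_j$, with products.
\end{definition}

\begin{lemma}\label{lem:classical}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each small split opfibration $P\colon\E\to\B$, there are a functor $X\colon\B\to\Cat$ and an isomorphism $\varepsilon_P\colon\gro X\to\E$ of split opfibrations over $\B$.
\item The formulas \eqref{eq:gro} give an isomorphism from $\Nat(X,Zf)$ to the category of split functors $\gro X\to\gro Z$ over $f$ and vertical natural transformations.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Xa$ be the fiber over $a$. For a vertical morphism $p$, let $u_*p$ be the unique vertical morphism with $(u_*p)\bar u=\bar up$. The splitting makes $X$ a functor. Each morphism of $\E$ is uniquely of the form $p\bar u$ with $p$ vertical, so we may put $\varepsilon_P(u,p)=p\bar u$.

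(ii) A split functor $F$ over $f$ restricts to functors $\phi_a$ between fibers. They determine $F$, since $(u,p)=(1,p)(u,1)$. Applying $F$ to $(u,1)(1,p)=(1,u_*p)(u,1)$ gives $(fu)_*\phi_a=\phi_bu_*$. Thus $F=\gro\phi$ for a unique $\phi$, and conversely each $\gro\phi$ is split. A vertical transformation has components $(1,\Phi x)$. Its naturality for the morphisms $(1,p)$ says that each $\Phi_a$ is natural. Its naturality for the morphisms $(u,1)$ is the modification axiom.
\end{proof}

A natural transformation $\alpha\colon f\to g$ induces a functor $\alpha_*\colon\Nat(X,Zf)\to\Nat(X,Zg)$, defined by $(\alpha_*\phi)_a=Z(\alpha_a)\phi_a$.

\begin{lemma}[Transport]\label{lem:transport}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A horizontal natural transformation $\bar\alpha\colon\gro\phi\to\gro\psi$ over $\alpha$ exists if and only if $\psi=\alpha_*\phi$. It is then unique.
\item For modifications $\Phi\colon\phi\to\phi'$ and $\Psi\colon\alpha_*\phi\to\alpha_*\phi'$, we have $\bar\alpha\circ\gro\Phi=\gro\Psi\circ\bar\alpha$ if and only if $\Psi=\alpha_*\Phi$.
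\end{enumerate}
\end{lemma}

\begin{proof}
The components of $\bar\alpha$ can only be $(\alpha_a,1)$. These have the required codomains exactly when $\psi=\alpha_*\phi$ on objects. For $u\colon a\to b$, formula \eqref{eq:comp} shows that
\[
(\alpha_b,1)\circ(fu,q)=(gu,r)\circ(\alpha_a,1)
\quad\Longleftrightarrow\quad
r=(\alpha_b)_*q .
\]
For (i), take $q=\phi p$ and $r=\psi p$. For (ii), take $u=1$, $q=\Phi x$, and $r=\Psi x$.
\end{proof}

\section{The Grothendieck Multiequivalence}\label{sec:equiv}

We define the two sides of the equivalence and compare them, first on objects and then on cells. Cells are defined over an arbitrary multilinear functor $f$. Only $f=\mu_n$ matters in this section, but Section~\ref{sec:pseudo} also uses $f=\mu_n^\sigma$.

\begin{definition}[Indexed Side]\label{def:additive}
An \emph{additive symmetric monoidal functor} is a lax symmetric monoidal functor $X\colon(\cD,\oplus)\to(\Cat,\times)$. Explicitly, it has a natural and strictly associative operation $\boxplus\colon Xa\times Xb\to X(a\oplus b)$, with a strict unit $X^0\in X0$, such that
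\begin{equation}\label{eq:sym}
\xi_*(x\boxplus y)=y\boxplus x .
\end{equation}
Let $X_1,\dots,X_n,Z$ be such functors, and let $f\colon\cD^n\to\cD$ be $n$-linear. A cell $\phi$ of $\Nat(\tprod_jX_j,Zf)$ is \emph{$f$-additive} if, for each $i$,
\begin{align}
\phi x&=Z^0\quad\text{whenever }x_i=X_i^0,\label{eq:unity}\\
\phi x''&=(f^2_i)_*(\phi x\boxplus\phi x').\label{eq:additivity}
\end{align}
For a 2-cell, we also require its domain and codomain to be $f$-additive. The objects of $\DCat$ are the additive symmetric monoidal functors, and its $n$-ary cells are the $\mu_n$-additive cells. Its operations are those of $[\cD,\Cat]$ for the product $\otimes$; closure under them is proved below.
\end{definition}

\begin{definition}[Fibered Side]\label{def:pfib}
A \emph{permutative opfibration} is a split opfibration $P\colon\E\to\cD$ with $\E$ permutative, such that $P$ is strict symmetric monoidal for $\oplus$, the sum in $\E$ is a split functor, and the braiding in $\E$ is horizontal.

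Let $P_j\colon\E_j\to\cD$, for $0\le j\le n$, be permutative opfibrations. An $n$-linear functor $F\colon\tprod_{j=1}^n\E_j\to\E_0$ is \emph{opcartesian over $f$} if it is a split functor over $f$ and each $F^2_i$ is horizontal over $f^2_i$.

The objects of $\PFib(\cD)$ are the small permutative opfibrations. Its $n$-ary 1-cells are the opcartesian $n$-linear functors over $\mu_n$, and its 2-cells are the vertical $n$-linear transformations. Its units and composition are those of $\Perm$, and $\U$ forgets the projection to $\cD$.
\end{definition}

\begin{explanation}
These are the definitions in \cite[Sections 5.2, 7.1, and 7.2]{yau}. There the axioms are written with the isomorphism that distributes a tensor product over a sum in its $i$-th factor. By \eqref{eq:constraints}, that isomorphism is the inverse of $(\mu_n)^2_i$.

Two further requirements made there are automatic. A 1-cell of $\PFib(\cD)$ is strong, by tightness and Rigidity. It preserves all opcartesian morphisms, because these are the horizontal morphisms followed by isomorphisms.
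\end{explanation}

\subsection*{Objects and Cells}

\begin{lemma}\label{lem:objects}
For $X\colon\cD\to\Cat$, the formulas
\[
(a,x)\oplus(b,y)=(a\oplus b,\;x\boxplus y),\qquad e=(0,X^0)
\]
give a bijection between additive symmetric monoidal structures on $X$ and permutative structures on $\gro X$ that make $\gro X\to\cD$ a permutative opfibration.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classical}(ii), split functors $\gro X\times\gro X\to\gro X$ over $\oplus$ correspond to natural operations $\boxplus$. Objects over $0$ correspond to objects $X^0$. The associative and unit laws are equations between split functors, so the same lemma matches them on the two sides. By Transport, a horizontal braiding over $\xi$ exists, uniquely, if and only if \eqref{eq:sym} holds. The symmetry and hexagon axioms then equate horizontal morphisms, and they hold by Rigidity.
\end{proof}

\begin{proposition}\label{prop:cells}
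The $f$-additive cells form a subcategory of $\Nat(\tprod_jX_j,Zf)$. The construction $\gro$ maps it isomorphically onto the category of opcartesian $n$-linear functors $\tprod_j\gro X_j\to\gro Z$ over $f$ and vertical $n$-linear transformations.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classical}(ii), a split functor over $f$ is $F=\gro\phi$ for a unique $\phi$. We determine when it can be made opcartesian. Since $f$ satisfies (L1), formula \eqref{eq:gro} shows that (L1) for $F$ is equivalent to \eqref{eq:unity}.

The domain and codomain of the $i$-th constraint are split functors of the $n+1$ variables $(x,x_i')$. They are the Grothendieck constructions of $\phi x\boxplus\phi x'$ and $\phi x''$. By Transport, a horizontal constraint over $f^2_i$ exists, uniquely, if and only if \eqref{eq:additivity} holds.

Suppose that these constraints exist. Every morphism in (L2)--(L5) is then horizontal, because the constraints and braidings are horizontal and the functors $F$ and $\oplus$ are split. These axioms project to the same axioms for $f$, so they hold by Rigidity.

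Finally, a vertical transformation between two such functors is $\gro\Phi$ for a unique $\Phi$. It satisfies (T1) if and only if $\Phi$ satisfies \eqref{eq:unity}. By Lemma~\ref{lem:transport}(ii), it satisfies (T2) if and only if $\Phi$ satisfies \eqref{eq:additivity}.
\end{proof}

\subsection*{The Equivalence}

\begin{theorem}\label{thm:equiv}
For a small tight bipermutative category $\cD$, both $\DCat$ and $\PFib(\cD)$ are non-symmetric $\Cat$-multicategories, $\U\colon\PFib(\cD)\to\Permsg$ is a non-symmetric $\Cat$-multifunctor, and
\[
\gro\colon\DCat\longrightarrow\PFib(\cD)
\]
is a non-symmetric $\Cat$-multiequivalence.
\end{theorem}

\begin{proof}
\emph{Composition.} Suppose that $F$ and $G_j$ are opcartesian over $f$ and $g_j$. Their composite is split, and by \eqref{eq:constraints} its constraints are horizontal over those of $\gamma(f;\ang{g_j})$. Identity functors are opcartesian over $\mu_1$, and composites of vertical 2-cells are vertical. By \eqref{eq:mu}, $\PFib(\cD)$ is therefore closed under the units and composition of $\Permsg$. This proves the claims about $\PFib(\cD)$ and $\U$.

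For cells $\phi$ and $\phi_j$ of $\DCat$, the underlying functor or transformation of the cell $\gamma(\gro\phi;\ang{\gro\phi_j})$ of $\PFib(\cD)$ is $\gro\gamma(\phi;\ang{\phi_j})$. By Proposition~\ref{prop:cells}, $\gamma(\phi;\ang{\phi_j})$ is a cell of $\DCat$, and $\gro$ preserves this composite. The same applies to units. Thus $\DCat$ is a non-symmetric $\Cat$-multicategory, and $\gro$ is a non-symmetric $\Cat$-multifunctor that is an isomorphism on multimorphism categories.

\emph{The inverse.} Given $P\colon\E\to\cD$, transfer the permutative structure of $\E$ along the isomorphism $\varepsilon_P$ of Lemma~\ref{lem:classical}(i). Lemma~\ref{lem:objects} yields an object $RP$ of $\DCat$, and $\varepsilon_P\colon\gro RP\to P$ becomes an invertible 1-cell. Define $R$ on cells, and define invertible 1-cells $\eta_X\colon X\to R\gro X$, by
\[
\gro RF=\gamma\big(\varepsilon_{P_0}^{-1};\gamma(F;\ang{\varepsilon_{P_j}})\big),
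\qquad
\gro\eta_X=\varepsilon_{\int X}^{-1}.
\]
Conjugation by $\varepsilon$ is functorial and preserves units and composition. So does $R$, since $\gro$ is injective on cells. The first formula says that $\varepsilon\colon\gro R\to1$ is multinatural. Hence $\eta$ is multinatural too, as one sees by applying $\gro$.
\end{proof}

\section{Pseudo Symmetry of the Grothendieck Construction}\label{sec:pseudo}

Permuting the inputs of a cell over $\mu_n$ produces a cell over $\mu_n^\sigma$. The action \eqref{eq:action} moves it back along $\beta_\sigma^{-1}$, and the horizontal lift of $\beta_\sigma$ will be the pseudo symmetry isomorphism.

\begin{lemma}\label{lem:push}
Let $\alpha\colon f\to g$ be an $n$-linear transformation and $\phi$ an $f$-additive cell. Then $\alpha_*\phi$ is $g$-additive. If $\phi$ is a 1-cell, then $\bar\alpha\colon\gro\phi\to\gro\alpha_*\phi$ is $n$-linear.
\end{lemma}

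\begin{proof}
Equation \eqref{eq:unity} for $\alpha_*\phi$ follows from (T1) for $\alpha$. By (T2) for $\alpha$ and the naturality of $\boxplus$,
\[
\alpha_*\phi x''
=\alpha_*(f^2_i)_*(\phi x\boxplus\phi x')
=(g^2_i)_*(\alpha\oplus\alpha)_*(\phi x\boxplus\phi x')
=(g^2_i)_*(\alpha_*\phi x\boxplus\alpha_*\phi x').
\]
Axioms (T1) and (T2) for $\bar\alpha$ equate horizontal morphisms and project to the same axioms for $\alpha$. They hold by Rigidity.
\end{proof}

\begin{lemma}\label{lem:sigma}
The cells of $\DCat$ are closed under the action \eqref{eq:action}. For each $n$-ary 1-cell $\phi$ and $\sigma\in\Sigma_n$, there is a unique horizontal transformation
\[
\bar\beta_{\sigma;\phi}\colon\gro(\phi^\sigma)\longrightarrow(\gro\phi)^\sigma
\]
over $\beta_\sigma$. It is $n$-linear, invertible, and natural in $\phi$.
\end{lemma}

\begin{proof}
For a cell $\phi$, put $\psi x=\phi(\sigma x)$. Reindexing \eqref{eq:unity} and \eqref{eq:additivity} shows that $\psi$ is $\mu_n^\sigma$-additive, and $\gro\psi=(\gro\phi)^\sigma$ by \eqref{eq:constraints}. The cell $\phi^\sigma=(\beta_\sigma^{-1})_*\psi$ is $\mu_n$-additive by Lemmas~\ref{lem:base} and~\ref{lem:push}. Since $\psi=(\beta_\sigma)_*\phi^\sigma$, the two parts of Transport give $\bar\beta_{\sigma;\phi}$ and its naturality in $\phi$. It is $n$-linear by Lemma~\ref{lem:push} and invertible by Rigidity.
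\end{proof}

\begin{theorem}\label{thm:pseudo}
Let $\cD$ be a small tight bipermutative category.
\begin{enumerate}[label=(\roman*)]
\item $\DCat$ is a $\Cat$-multicategory, and the $\bar\beta_{\sigma;\phi}$ make $\U\gro\colon\DCat\to\Permsg$ a pseudo symmetric $\Cat$-multifunctor.
\item If $\beta$ is the identity, then $\PFib(\cD)$ is a $\Cat$-multicategory, $\U$ and $\U\gro$ are $\Cat$-multifunctors, and $\gro$ is a $\Cat$-multiequivalence.
\item If $\U\gro$ is a $\Cat$-multifunctor, or if $\PFib(\cD)$ is closed under the actions of $\Permsg$, then $\otimes=\otimes^s$. In particular, $a\otimes b=b\otimes a$ for all objects $a,b\in\cD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:sigma}, $\DCat$ is closed under all operations of $[\cD,\Cat]$, so it inherits the axioms. It remains to check (P1)--(P4). Each side of each axiom is built from the transformations $\bar\beta$ by composition and by whiskering with split functors, so it is horizontal. The two sides have the same domain, and they project to the two sides of the same axiom for $\mu$. Lemma~\ref{lem:base} and Rigidity show that they are equal.

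(ii) Here every $\beta_\sigma$ is an identity, so $\mu_n^\sigma=\mu_n$ as multilinear functors. By \eqref{eq:constraints}, $\PFib(\cD)$ is closed under the actions of $\Permsg$, and $\U$ preserves them. By Rigidity, each $\bar\beta_{\sigma;\phi}$ is an identity. Naturality in $\phi$ then gives $\gro(\phi^\sigma)=(\gro\phi)^\sigma$ for 2-cells as well as 1-cells. Conjugation by $\varepsilon$ commutes with the actions, so the inverse $R$ preserves them too.

(iii) Let $T$ be the constant functor at the terminal category, so that $\gro T=\cD$. The unique 1-cell $t\colon(T,T)\to T$ satisfies $t^s=t$ and $\gro t=\otimes$. Under the first hypothesis, $\otimes=\gro(t^s)=(\gro t)^s=\otimes^s$. Under the second, $(\gro t)^s=\otimes^s$ lies over $\otimes$ with respect to identity projections, so again $\otimes^s=\otimes$.
\end{proof}

\begin{remark}
Tightness served only to make multilinear functors strong. With additivity written as in \eqref{eq:additivity}, the same proofs give Theorems~\ref{thm:equiv} and~\ref{thm:pseudo} for every small bipermutative category, with $\Perm$ in place of $\Permsg$.
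\end{remark}

\section{Pseudo Symmetry of Inverse \texorpdfstring{$K$}{K}-Theory}\label{sec:invK}

Mandell's functor is a functor $A$ followed by a Grothendieck construction. What remains is to make $A$ a $\Cat$-multifunctor. We first describe its domain without smash products of categories, and its indexing category in terms of sets.

\subsection*{$\Gamma$-Categories}

Let $\cF$ be the category of pointed sets $n_+=\{0,\dots,n\}$. It is permutative under the smash product, where products are ordered lexicographically with the last factor most significant. A \emph{$\Gamma$-category} is a functor $X\colon\cF\to\Cat$ with $X0_+$ terminal. The image of $X0_+$ gives each $Xn_+$ a basepoint $*$.

The $\Cat$-multicategory $\GCat$ underlies the pointed Day convolution. By the universal property of that product, its cells are the cells $F$ of $[\cF,\Cat]$ that descend to smash products of categories. This means that
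\begin{equation}\label{eq:pointed}
Fx=*\quad\text{whenever some }x_i=* .
\end{equation}
But \eqref{eq:pointed} always holds: if $x_i=*$, naturality along the map from $0_+$ in the $i$-th variable puts $Fx$ in the image of the terminal category. So $\GCat$ is the full sub-$\Cat$-multicategory of $[\cF,\Cat]$ on the $\Gamma$-categories.

\subsection*{The Indexing Category}

An object of Mandell's category $\cA$ is a finite sequence $m$ of positive integers. Let $|m|$ be the disjoint union of the ordered sets $\{1,\dots,m_i\}$, which we call the \emph{blocks} of $m$. A morphism $m\to n$ is a function $|m|\to|n|$ under which the preimage of each block is empty or lies in one block.

The sum $m\oplus n$ is the concatenation, so $|m\oplus n|=|m|\sqcup|n|$. The product $m\otimes n$ lists the numbers $m_in_j$, so $|m\otimes n|=|m|\times|n|$ with blocks $B\times C$. Both the list of blocks and each block carry the lexicographic order used in $\cF$. The units are the empty sequence and $(1)$.

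\begin{lemma}\label{lem:A-biperm}
With the braidings and factorization morphisms given by the canonical bijections of sets, $\cA$ is a small tight bipermutative category.
\end{lemma}

\begin{proof}
Disjoint unions and products of morphisms are morphisms. The canonical bijections carry blocks onto blocks, so they are isomorphisms in $\cA$. By the choice of orders, the associativity, unit, and multiplicative zero bijections are identities. The functor $|-|$ is faithful, so each axiom reduces to the corresponding identity for $\sqcup$ and $\times$ of sets.
\end{proof}

\subsection*{The Multifunctor $A$}

\begin{definition}\label{def:A}
For a $\Gamma$-category $X$, put $(AX)m=\tprod_BX(B_+)$, where $B$ runs over the blocks of $m$. For $u\colon m\to n$ and a block $C$ of $n$, put
\[
(u_*x)_C=
\begin{cases}
X(u_{B,C})\,x_B&\text{if }\emptyset\ne u^{-1}C\subseteq B,\\
*&\text{if }u^{-1}C=\emptyset .
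\end{cases}
\]
Here $u_{B,C}\colon B_+\to C_+$ agrees with $u$ on $u^{-1}C$ and sends all other points to the basepoint. These pointed maps compose as the $u$ do, and zero maps produce $*$, so $AX$ is a functor. Concatenation of families, with the empty family as unit, makes it an additive symmetric monoidal functor.

For an $n$-ary cell $F\colon\ang{X_j}\to Z$ of $\GCat$ and $x^j\in(AX_j)m^j$, put
\begin{equation}\label{eq:AF}
(AF)(x^1,\dots,x^n)_{B_1\times\dots\times B_n}=F\big(x^1_{B_1},\dots,x^n_{B_n}\big).
\end{equation}
\end{definition}

On objects and 1-ary 1-cells, $\cP=\U\gro A$ is the \emph{inverse $K$-theory functor} of \cite[Section 4]{mandell}.

\begin{lemma}\label{lem:A}
$A\colon\GCat\to\ACat$ is a $\Cat$-multifunctor.
\end{lemma}

\begin{proof}
We check each equation one block at a time, for both kinds of cells together.

\emph{Naturality.} Take morphisms $u^j$ of $\cA$, their product $u=u^1\otimes\dots\otimes u^n$, and a block $C=\tprod_jC_j$ of its codomain. If each $(u^j)^{-1}C_j$ is nonempty and lies in $B_j$, then $u_{B,C}=\bigwedge_ju^j_{B_j,C_j}$ for $B=\tprod_jB_j$. Naturality of $AF$ at $C$ is then naturality of $F$. Otherwise $u^{-1}C$ is empty, and both sides are $*$ by \eqref{eq:pointed}.

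\emph{Additivity.} Equation \eqref{eq:unity} holds because $AZ$ is terminal at the empty sequence. The constraint $(\mu_n)^2_i$ is the distributivity bijection, which maps each block $\tprod_jB_j$ identically to the block of the same name. At that block, both sides of \eqref{eq:additivity} equal the right side of \eqref{eq:AF}. The $i$-th argument is read from whichever summand contains $B_i$.

\emph{Units and composition.} Formula \eqref{eq:AF} preserves units and composition within each multimorphism category. At the block $\tprod_j\tprod_iB_{ji}$, both $A\gamma(F;\ang{F_j})$ and $\gamma(AF;\ang{AF_j})$ have the value $F\big\langle F_j\ang{x^{ji}_{B_{ji}}}_i\big\rangle_j$.

\emph{Symmetry.} The morphism $\beta_\sigma^{-1}$ of $\cA$ maps the block $\tprod_jB_{\sigma^{-1}(j)}$ onto $\tprod_jB_j$ by permuting coordinates. The associated pointed map is $\beta_\sigma^{-1}$ in $\cF$. By \eqref{eq:action}, both $(AF)^\sigma$ and $A(F^\sigma)$ have the value $(\beta_\sigma^{-1})_*F(\sigma\ang{x^j_{B_j}})$ at $\tprod_jB_j$.
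\end{proof}

\subsection*{Conclusion}

\begin{theorem}\label{thm:invK}
Inverse $K$-theory extends to the composite
\[
\cP\colon\GCat\xrightarrow{\ A\ }\ACat\xrightarrow[\sim]{\ \gro\ }\PFib(\cA)\xrightarrow{\ \U\ }\Permsg ,
\]
which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $A$ is a $\Cat$-multifunctor, $\gro$ is a non-symmetric $\Cat$-multiequivalence, and $\U$ is a non-symmetric $\Cat$-multifunctor.
\item $\U\gro$ and $\cP$ are pseudo symmetric $\Cat$-multifunctors.
\item $\cP$ is not a $\Cat$-multifunctor.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:A-biperm}, Theorems~\ref{thm:equiv} and~\ref{thm:pseudo} apply to $\cA$. Together with Lemma~\ref{lem:A}, they give (i) and the claim about $\U\gro$. Put $\cP_{\sigma;F}=\bar\beta_{\sigma;AF}$. Since $A$ preserves composition and the actions strictly, (P1)--(P4) for $\cP$ are instances of the same axioms for $\U\gro$. This proves (ii).

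For (iii), let $T$ be the terminal $\Gamma$-category, and let $t\colon(T,T)\to T$ be the unique 1-cell. Then $t^s=t$, and the projection $\cP T\cong\cA$ identifies $\cP t$ with $\otimes$. In $\cA$ we have
\[
(1,2)\otimes(1,3)=(1,2,3,6)\ne(1,3,2,6)=(1,3)\otimes(1,2).
\]
Hence $\cP(t^s)=\cP t\ne(\cP t)^s$.
\end{proof}

\begin{thebibliography}{CFMM26}

\bibitem[CFMM26]{cfmm}
E. Caviglia, P. F. Faul, G. Manuell, and L. Mesiti, \emph{Clifford semigroups and the monoidal Grothendieck construction}, arXiv:2607.12944.

\bibitem[Day70]{day}
B. Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem[Elm21]{elmendorf}
A. D. Elmendorf, \emph{Multiplicativity in Mandell's inverse $K$-theory}, arXiv:2110.07512.

\bibitem[EM06]{em}
A. D. Elmendorf and M. A. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

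\bibitem[Gra66]{gray}
J. W. Gray, \emph{Fibred and cofibred categories}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 21--83.

\bibitem[Gro71]{sga1}
A. Grothendieck, \emph{Cat\'egories fibr\'ees et descente}, SGA 1, Expos\'e VI, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[HS24]{hs}
R. Haderi and W. H. Stern, \emph{An $\mathcal{O}$-monoidal Grothendieck construction}, arXiv:2404.01031.

\bibitem[JY22]{jy-inverse}
N. Johnson and D. Yau, \emph{Multifunctorial inverse $K$-theory}, Ann. K-Theory 7 (2022), 507--548.

\bibitem[JY24]{jy-book}
N. Johnson and D. Yau, \emph{Bimonoidal Categories, $E_n$-Monoidal Categories, and Algebraic $K$-Theory}, Volume III, Math. Surveys Monogr., Amer. Math. Soc., 2024; arXiv:2107.10526.

\bibitem[Lap72]{laplaza}
M. L. Laplaza, \emph{Coherence for distributivity}, Coherence in Categories, Lecture Notes in Math. 281, Springer, 1972, 29--65.

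\bibitem[ML98]{maclane}
S. Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem[Man23]{manco}
D. Manco, \emph{A coherence theorem for pseudo symmetric multifunctors}, arXiv:2311.00150.

\bibitem[Man10]{mandell}
M. A. Mandell, \emph{An inverse $K$-theory functor}, Doc. Math. 15 (2010), 765--791.

\bibitem[MV20]{mv}
J. Moeller and C. Vasilakopoulou, \emph{Monoidal Grothendieck construction}, Theory Appl. Categ. 35 (2020), 1159--1207.

\bibitem[Yau23]{yau}
D. Yau, \emph{The Grothendieck Construction of Bipermutative-Indexed Categories and Pseudo Symmetric Inverse $K$-Theory}, arXiv:2302.00729.

\end{thebibliography}

\end{document}
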